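\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\cE{\mathcal E}
\def\1{{\bf 1}}
\def\bt{{\bf t}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\title[Primes among consecutive Piatetski-Shapiro numbers]{Primes among consecutive terms of the Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $1<c<13/11$ and $m\geq1$, at least $m+1$ of the numbers
$$
[n^c],\ [(n+1)^c],\ \ldots,\ [(n+k)^c]
$$
are prime for infinitely many $n$, once $k$ is large in terms of $m$ and $c$. For almost every $c>1$ and every $k$, all of them are prime for infinitely many $n$. The first result extends the range $1<c<9/8$ of Li and Pan. The second proves their conjecture outside a null set of exponents.
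\end{abstract}
\maketitle

\section{Introduction}

Write $p_1<p_2<\cdots$ for the primes. Goldston, Pintz and Y\i ld\i r\i m \cite{GPY} proved in 2009 that $p_{n+1}-p_n$ can be an arbitrarily small multiple of its average size $\log p_n$. In 2014, Zhang \cite{Zh} showed that this gap is bounded infinitely often. Soon afterwards Maynard \cite{Ma} and Tao introduced a multi-dimensional sieve, which gives
$$
\liminf_{n\to\infty}(p_{n+m}-p_n)<\infty
$$
for every $m\geq1$; see also \cite{Pol}.

For $c>1$, put $\gamma=1/c$ and $\N^c=\{[n^c]:n\in\N\}$. Piatetski-Shapiro \cite{PS} established a prime number theorem for $\N^c$ when $c<12/11$. Sieve methods give a lower bound of the correct order in wider ranges: $c<20/17$ by Baker, Harman and Rivat \cite{BHR}, $c<13/11=1.1818\ldots$ by Jia \cite{Ji}, and $c<243/205=1.1853\ldots$ by Rivat and Wu \cite{RW}. In the metric direction, Deshouillers \cite{De} showed that $\N^c$ contains infinitely many primes for almost every $c>1$.

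Small gaps between these primes were found by Li and Pan \cite{LP}. For $1<c<9/8$ and $k\geq e^{Cm}$, they proved that infinitely many of the sets
\begin{equation}\label{block}
\{[n^c],\ [(n+1)^c],\ \ldots,\ [(n+k)^c]\}
\end{equation}
contain $m+1$ primes. We know of no later improvement, and this is the range quoted in the recent paper \cite{Wi}. Our first result covers nearly all of the range of Rivat and Wu.

\begin{theorem}\label{main}
For each $1<c<13/11$ there is $C=C(c)>0$ with the following property. Whenever $m\geq1$ and $k\geq e^{Cm}$, the set \eqref{block} has at least $m+1$ prime elements for infinitely many $n$.
\end{theorem}

Li and Pan conjectured that, for every non-integral $c>1$ and every $k$, the set \eqref{block} consists of primes for infinitely many $n$. In other words, the restriction on $c$ should be unnecessary, and $e^{Cm}$ should be replaced by $m$. We prove this for almost every exponent.

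\begin{theorem}\label{metric}
For Lebesgue almost every $c>1$ and every $k\geq1$, there are infinitely many $n$ for which every element of \eqref{block} is prime. More precisely,
$$
\limsup_{N\to\infty}\frac{(\log N)^{k+1}}{N}\,\#\{n\leq N:\ [n^c],\ldots,[(n+k)^c]\text{ are prime}\}>0 .
$$
\end{theorem}

In particular, if $p_n^{(c)}$ is the $n$-th prime in $\N^c$, then for almost every $c>1$ and all $m\geq1$ the trivial lower bound for the gaps is attained:
$$
\liminf_{n\to\infty}\frac{p^{(c)}_{n+m}-p^{(c)}_n}{(p^{(c)}_n)^{1-\gamma}}=cm .
$$

For Theorem \ref{main} we keep the idea of Li and Pan, which is to apply Maynard's weights to those $n$ for which \eqref{block} is an arithmetic progression. We replace the primes by a minorant coming from Harman's sieve \cite{Ha}. The exponential sums which arise are those of \cite{HB,BHR,Ji}, twisted by a factor $e(\xi a^{1-\gamma})$. Partial summation cannot remove this factor without loss, so we remove it only after a Weyl shift.

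Theorem \ref{metric} follows from a first and a second moment estimate in $c$, and the difficulty lies in the first moment. For $c<2$ we deduce it from the relative Szemer\'edi theorem. For $c>2$ the set \eqref{block} is no longer a progression. However,
$$
\log\log (n+j)^c=\log c+\log\log(n+j),
$$
so on the doubly logarithmic scale a change of $c$ merely translates the pattern. We show that this pattern is controlled by a Gowers norm on intervals long enough for the theorem of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}. The argument adapts Bergelson's PET induction \cite{Be} in the weighted form of Tao and Ziegler \cite{TZ}, the seminorm smoothing of Frantzikinakis and Kuca \cite{FK}, and the densification of Conlon, Fox and Zhao \cite{CFZ}.

The minorant is constructed in Section 2, and Theorem \ref{main} is proved in Section 3. Sections 4 and 5 are independent of these and prove Theorem \ref{metric}. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\Z$, and $n\sim N$ for $N\leq n<2N$. The symbol $\E$ denotes an average, $\1_{\mathbb P}$ is the indicator function of the primes, and $\varpi(n)=\1_{\mathbb P}(n)\log n$.

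\section{Harman's sieve method for the Piatetski-Shapiro primes}

In this section and the next, $1<c<13/11$, $X$ is large, and
$$
\tau=1-\gamma,\qquad \delta=\frac1{100}\min\Big\{\tau,\ \frac2{13}-\tau\Big\}>0,\qquad T=X^\tau,\qquad Z=X^{1/13}.
$$
Let $\sigma>0$ be sufficiently small in terms of $c$. We write $A\preccurlyeq B$ for $A\ll X^{O(\sigma)}B$, the constant in the exponent being absolute. Suppose that $q\leq X^\sigma$ is a positive integer, $r\in\Z$ and $|\xi|\leq X^\sigma$. Put
$$
\Phi_h(a)=ha^\gamma+\xi a^\tau+ra/q .
$$
Let $\sum_h^*$ denote the sum over $|h|\leq TX^\sigma$, with $h=0$ omitted if $|\xi|<X^{-\sigma}$.

\begin{proposition}\label{minorant}
There is a bounded function $\rho\leq\1_{\mathbb P}$, supported on the integers in $[X/2,X)$ having no prime factor less than $Z$, such that
$$
\sum_a\rho(a)\gg\frac X{\log X},\qquad {\sum_h}^*\Big|\sum_a\rho(a)e(\Phi_h(a))\Big|\preccurlyeq X^{1-\delta},
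$$
uniformly in $q,r,\xi$.
\end{proposition}

We use two standard facts. If $|f''|\asymp UN^{-2}$ on an interval $I$ of length $O(N)$, then
\begin{equation}\label{vdc}
\sum_{n\in I}e(f(n))\ll U^{1/2}+NU^{-1/2}
\end{equation}
by \cite[Theorem 2.2]{GK}. Next, if $\alpha_1\alpha_2\neq0$, then by \cite[Lemma 1]{FI} the number of $h,h'\sim H$ and $m,m'\sim M$ with $|(h/h')^{\alpha_1}-(m'/m)^{\alpha_2}|\leq\Delta$ is
\begin{equation}\label{space1}
\ll HM\log(2HM)+\Delta H^2M^2 .
\end{equation}
The next lemma is a perturbed form of \cite[Theorem 3]{FI}.

\begin{lemma}\label{trilinear}
Fix real $\alpha,\alpha_1,\alpha_2,\beta$ with $\alpha(\alpha-1)\alpha_1\alpha_2\neq0$. Let $H,M\geq1$, $F\geq L\geq100$ and $1\leq Q\leq L^{2/3}$. Let $|b_l|\leq1$, let $\phi_{h,m}\ll L/Q$ be real, and let $I_{h,m}\subset[L,2L)$ be intervals. Then
$$
S=\sum_{h\sim H}\sum_{m\sim M}\Big|\sum_{l\in I_{h,m}}b_l\,e\Big(F\frac{h^{\alpha_1}m^{\alpha_2}l^\alpha}{H^{\alpha_1}M^{\alpha_2}L^\alpha}+\phi_{h,m}\frac{l^\beta}{L^\beta}\Big)\Big|
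$$
satisfies $S\ll HML\,Q^{-1/2}(1+\Theta)^{1/4}(\log HML)^{O(1)}$, where
$$
\Theta=\Big(1+\frac{FQ}{HML}\Big)\Big(\frac QL+\frac{LQ}F+\frac{Q^6}{L^4}\Big).
$$
\end{lemma}
\begin{proof}
We suppress logarithms. A Fourier expansion of the indicator function of $I_{h,m}$ reduces us to $I_{h,m}=[L,2L)$. Put $x_{h,m}=(h/H)^{\alpha_1}(m/M)^{\alpha_2}$ and $t_\alpha(l,j)=((l+j)^\alpha-(l-j)^\alpha)/L^\alpha$. By the inequalities of Cauchy and Weyl--van der Corput,
$$
S^2\ll\frac{(HML)^2}Q+\frac{HML}Q\Big|\sum_{h,m}\sum_{1\leq j<Q}\sum_{l\sim L}c_{l,j}\,e\big(Fx_{h,m}t_\alpha(l,j)+\phi_{h,m}t_\beta(l,j)\big)\Big|
$$
with $|c_{l,j}|\leq1$. Both $\phi_{h,m}Q/L$ and $t_\beta(l,j)L/Q$ are bounded. Hence the power series of $e(\phi_{h,m}t_\beta(l,j))$ separates $(h,m)$ from $(l,j)$ at a bounded cost.

Restrict to $j\sim J\leq Q$, and put $F_1=FJ/L\geq1$. By the double large sieve \cite[Proposition 1]{FI}, the square of the remaining sum is $\ll F_1B_1B_2$. Here $B_1$ counts the pairs of points $x_{h,m}$ at distance $O(1/F_1)$, and $B_2$ counts the pairs of points $Ft_\alpha(l,j)$ at distance $O(1)$. By \eqref{space1} and by \cite[Proposition 2]{FI}, which applies since $J\leq L^{2/3}$,
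$$
B_1\ll HM+\frac{H^2M^2}{F_1},\qquad B_2\ll LJ+\frac{L^2J^2}{F_1}+\frac{J^6}{L^2}.
$$
The resulting bound for $F_1B_1B_2$ increases with $J$, and equals $(HML)^2\Theta$ at $J=Q$.
\end{proof}

\begin{lemma}\label{types}
Let $MN\asymp X$, $|a_m|,|b_n|\leq1$, and
$$
S_h=\sum_{\substack{m\sim M,\ n\sim N\\ X/2\leq mn<X}}a_mb_ne(\Phi_h(mn)).
$$
Then $\sum_h^*|S_h|\preccurlyeq X^{1-\delta}$ in each of the following cases:
$$
{\rm(a)}\ Z^2\ll N\ll Z^3;\qquad{\rm(b)}\ Z^6\ll N\ll Z^7;\qquad{\rm(c)}\ M\ll Z^6\text{ and }b_n=1.
$$
\end{lemma}
\begin{proof}
Fix the class of $m$ modulo $q$. Then $e(rmn/q)=e(r'n/q)$ for some $r'$, and in cases (a) and (b) we absorb this factor in $b_n$. Note that (b) is symmetric in $m$ and $n$.

First let $h=0$ and $U=|\xi|T\geq TX^{-\sigma}$. In case (c), \eqref{vdc} gives $S_0\ll MU^{1/2}+XU^{-1/2}$. In the other cases we may assume $M\gg N$. Cauchy's inequality and \eqref{vdc}, both in the variable $m$, then give
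$$
|S_0|^2\ll X^2(N^{-1}+U^{1/2}M^{-1}+U^{-1/2}).
$$
Thus $S_0\preccurlyeq X^{1-\tau/4}$ in all cases. By conjugation, it remains to estimate $S=\sum_{h\sim H}|S_h|$ for $1\leq H\leq TX^\sigma$. Put $F=HX/T$.

(a) We follow Heath-Brown \cite{HB}. Remove the absolute values by unimodular coefficients. Divide the range of $hn^\gamma$ into $Q=[NX^{-2\delta}/H]\geq1$ equal intervals, and apply Cauchy's inequality over $m$ and these intervals. This gives
$$
S^2\ll QM\sum_{\substack{h_1,h_2,n_1,n_2\\ U\ll F/Q}}\Big|\sum_me\big((h_1n_1^\gamma-h_2n_2^\gamma)m^\gamma+\xi(n_1^\tau-n_2^\tau)m^\tau\big)\Big|,
$$
where now $U=|h_1n_1^\gamma-h_2n_2^\gamma|M^\gamma$ and $m$ runs over a subinterval of $[M,2M)$. By \eqref{space1} there are $\preccurlyeq H^2N^2/Q$ quadruples, and $\preccurlyeq HN$ of them have $U\leq M/T$. For the latter we use the trivial bound. For the others $U\gg Z^8$ is much larger than $|\xi|T$, so \eqref{vdc} shows that the inner sum is $\ll(F/Q)^{1/2}+(MT)^{1/2}\preccurlyeq X^\delta(MT)^{1/2}$. Since $M\gg Z^{10}$,
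$$
S^2\preccurlyeq X^{2-2\delta}+X^{2+\delta}(T^5/M)^{1/2}\ll X^{2-2\delta}.
$$

(b) We may assume $N\gg X^{1/2}\gg M\gg Z^6$. Apply Lemma \ref{trilinear} with $L=N$ and $Q=H^2X^{2\delta}$. Its hypotheses hold because $Q\leq Z^4$ and $\phi_{h,m}\ll Z^2$. We have
$$
\Theta\preccurlyeq X^{14\delta}(T^3/M+T^{13}/X^2)\ll1,
$$
so $S\preccurlyeq HXQ^{-1/2}=X^{1-\delta}$.

(c) Put $Q=H^2M^2FX^{2\delta-2}$. If $Q<1$, then \eqref{vdc} gives $S\ll HMF^{1/2}+HXF^{-1/2}\ll X^{1-\delta}$. Otherwise we apply the $B$-process \cite[Lemma 3.6]{GK} to $f(n)=\Phi_h(mn)$:
$$
\sum_ne(f(n))=\sum_\nu\frac{e(f(n_\nu)-\nu n_\nu-1/8)}{|f''(n_\nu)|^{1/2}}+O(\log X+NF^{-1/2}),
$$
where $\nu$ runs over the integers in the range of $f'$, and $f'(n_\nu)=\nu$. Put $l=q\nu-r'\asymp qF/N$, and define $x_0$ by $x_0^\tau=\gamma qhm/l$. Then $x_0$ is the critical point of $hx^\gamma-lx/(qm)$. Adding the term $\xi x^\tau$ moves the critical point to $mn_\nu=x_0(1+O(|\xi|T/F))$, and therefore
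\begin{gather*}
f(n_\nu)-\nu n_\nu=\tau h\Big(\frac{\gamma qhm}l\Big)^{\gamma/\tau}+\frac{\gamma\xi qhm}l+O\Big(\frac{\xi^2T^2}F\Big),\\
|f''(n_\nu)|=\gamma\tau hm^2x_0^{\gamma-2}\big(1+O(|\xi|T/F)\big).
\end{gather*}
As $T^2\ll N$, all the error terms contribute $\preccurlyeq HM+HXF^{-1/2}\ll X^{1-\delta}$ to $S$. The main term of the amplitude is a monomial in $h,m,l$. So we are left with $NF^{-1/2}$ times $O(1)$ sums as in Lemma \ref{trilinear}, with $L\asymp qF/N$, $\alpha=-\gamma/\tau$, $\beta=-1$ and $\phi_{h,m}\ll Z^2$. The congruence on $l$ is absorbed in $b_l$. Now
$$
Q\leq Z^3,\qquad \frac QL\ll H^2MX^{2\delta-1}\ll Z^{-3},\qquad\frac{FQ}{HML}\ll Z^2,\qquad\frac{LQ}F\ll qZ^{-4}.
$$
Thus the lemma applies and $\Theta\ll1$. The contribution is $\preccurlyeq NF^{-1/2}HMLQ^{-1/2}\ll qX^{1-\delta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{minorant}]
Let $\psi(n,y)=1$ if $n$ is an integer with no prime factor less than $y$, and $\psi(n,y)=0$ otherwise. In this proof $p_i=Z^{\alpha_i}$ denote primes with $X^{1/2}>p_1>p_2>\cdots\geq Z$. Call $(p_1,\ldots,p_j)$ \emph{good} if some subsum of $\alpha_1+\cdots+\alpha_j$ lies in $[2,3]\cup[6,7]$, and \emph{bad} otherwise. For $X/2\leq a<X$, Buchstab's identity gives
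$$
\1_{\mathbb P}(a)=\psi(a,Z)-\sum_{p_1}\psi\Big(\frac a{p_1},Z\Big)+\sum_{p_1,p_2}\psi\Big(\frac a{p_1p_2},p_2\Big).
$$
For the bad pairs with $\alpha_1+2\alpha_2\leq7$, we expand the last summand further as
$$
\psi\Big(\frac a{p_1p_2},Z\Big)-\sum_{p_3}\psi\Big(\frac a{p_1p_2p_3},Z\Big)+\sum_{p_3,p_4}\psi\Big(\frac a{p_1p_2p_3p_4},p_4\Big).
$$
Define $\rho(a)$ by deleting the bad pairs with $\alpha_1+2\alpha_2>7$ and the bad quadruples. The deleted terms are non-negative, their sum is bounded, and they vanish if $a$ has a prime factor less than $Z$.

We claim that every remaining term is covered by Lemma \ref{types}. Coefficients bounded by a power of the divisor function are harmless. Each inequality linking the two variables is removed by Perron's formula at the cost of a logarithm, as in \cite[Chapter 3]{Ha}. Thus the good pairs and quadruples fall under (a) or (b). The other terms are sums of $\psi(a/m,Z)$ over $m\leq Z^7$, with bounded coefficients. Write $\psi(n,Z)=\sum_{u\mid n}\mu(u)$, where all prime factors of $u$ are less than $Z$. The terms with $mu<Z^6$ fall under (c). If $mu\geq Z^6$, list the prime factors of $u$ in decreasing order, and let $u_1$ be the shortest initial product, possibly empty, with $mu_1\geq Z^6$. Then $mu_1\leq Z^7$. The only link between $u_1$ and $u/u_1$ is an inequality between their extreme prime factors, so (b) applies. This proves the exponential sum estimate.

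By the prime number theorem and Buchstab's asymptotic formula, each deleted region contributes $(1+o(1))X/(2\log X)$ times
$$
13\int\omega\Big(\frac{13-\alpha_1-\cdots-\alpha_j}{\alpha_j}\Big)\frac{d\alpha_1\cdots d\alpha_j}{\alpha_1\cdots\alpha_{j-1}\alpha_j^2}.
$$
Here $\omega$ is Buchstab's function, so $\omega(u)=1/u$ on $[1,2]$ and $\omega(u)\leq0.5672$ for $u\geq2$. A deleted pair has $3<\alpha_1<6$, and there are three regions in all.

\emph{Pairs with $\alpha_2<2$.} Here $\alpha_1\in(7-2\alpha_2,6-\alpha_2)\cup(7-\alpha_2,6)$. The loss is at most $13\cdot0.5672$ times
$$
\int_1^2\log\frac{6(6-t)}{(7-2t)(7-t)}\,\frac{dt}{t^2}=\frac{10\log5-3\log3-16\log2}{21}<0.08135,
$$
and so is less than $0.6$.

\emph{Pairs with $\alpha_2>3$.} Here $\alpha_1+\alpha_2>7$, so $a/(p_1p_2)$ is a prime between $p_2$ and $Z^6$. The triples in $[3,6]^3$ with sum $13$ form a hexagon of area $13/2$ in the $(\alpha_1,\alpha_2)$-plane, and $\alpha_2$ is the least coordinate on one third of it. The product of the three coordinates is log-concave and equals $3\cdot4\cdot6=72$ at each vertex. The loss is therefore at most $\frac{13}6\cdot\frac{13}{72}<0.392$.

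\emph{Quadruples.} Since $\alpha_2<7/3$, badness forces $\alpha_2<2$ and $\alpha_3+\alpha_4>3$. If $\alpha_1>3$, then $6<\alpha_1+\alpha_3+\alpha_4<7$, which is excluded. So all $\alpha_i$ lie in $[1,2)$. Their sum exceeds $6$, and hence exceeds $7$. This ordered region has volume $1/576$, and $\alpha_1\alpha_2\alpha_3\alpha_4^2\geq8$ on it. The loss is at most $13/(8\cdot576)<0.003$.

The total loss is less than $0.995$, whence $\sum_a\rho(a)\gg X/\log X$.
\end{proof}

\section{The Proof of Theorem \ref{main}}

Let $k$ be large and fixed, and put
$$
W=\prod_{p\leq\log\log\log X}p,\qquad R=X^{\sigma/5},\qquad B=\frac{\phi(W)}W\log R,\qquad\eta=\frac1{40k}.
$$
We need a slight extension of \cite[Lemma 30]{Pol}, with the same proof.

\begin{lemma}\label{maynard}
Let $f$ be smooth and compactly supported on $[0,\infty)^r$, and let
$$
\lambda_{\bf d}=f\Big(\frac{\log d_1}{\log R},\ldots,\frac{\log d_r}{\log R}\Big)\prod_j\mu(d_j).
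$$
Let $\mathfrak g$ be a multiplicative function of $r$ square-free variables. On $\{1,p\}^r$, suppose that $\mathfrak g=1/p$ if exactly one entry is $p$, and $|\mathfrak g|\leq p^{-2}$ if at least two are. Then
$$
\sum_{\substack{{\bf d},{\bf e}\\ (d_je_j,W)=1}}\lambda_{\bf d}\lambda_{\bf e}\,\mathfrak g([d_1,e_1],\ldots,[d_r,e_r])=B^{-r}\Big(\int_{[0,\infty)^r}(\partial_1\cdots\partial_rf)^2+o(1)\Big).
$$
\end{lemma}
\begin{proof}
Write $f(\bt)=\int\varphi({\bf u})\exp(-\sum_j(1+iu_j)t_j)\,d{\bf u}$ with $\varphi$ rapidly decreasing. Put $s_j=(1+iu_j)/\log R$, and define $s_j'$ likewise. The sum is the integral of $\varphi({\bf u})\varphi({\bf u}')$ against
$$
\prod_{p\nmid W}\Big(1-\sum_j\big(p^{-1-s_j}+p^{-1-s_j'}-p^{-1-s_j-s_j'}\big)+O(p^{-2})\Big).
$$
This product is always $\ll(\log R)^{3r}$. For $|{\bf u}|,|{\bf u}'|\leq\sqrt{\log R}$, comparison with the zeta function shows that it equals
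$$
(1+o(1))B^{-r}\prod_j\frac{(1+iu_j)(1+iu_j')}{2+iu_j+iu_j'}.
$$
Integration gives the result.
\end{proof}

For $f(t_0,\ldots,t_k)$ supported on the simplex $t_j\geq0$, $\sum t_j\leq1$, let $I=\int(\partial_0\cdots\partial_kf)^2$. Let $J_i$ be the corresponding $k$-fold integral for the restriction of $f$ to $t_i=0$. By \cite[Proposition 4.3]{Ma} and smooth approximation, we can fix a smooth $f$ with
\begin{equation}\label{ratio}
J_0+\cdots+J_k\geq\tfrac12I\log k>0 .
\end{equation}

Let $a(n)=[n^c]$, and let $b(n)$ be the integer nearest to $cn^{c-1}$. Let $\cN$ be the set of $n$ with $X/3\leq n^c\leq2X$ and
$$
\tfrac1{10}\leq\{n^c\}\leq\tfrac9{10},\qquad\|cn^{c-1}\|\leq2\eta,\qquad(a(n),W)=1,\qquad W\mid b(n).
$$
By Taylor's formula, $[(n+j)^c]=a(n)+jb(n)$ for $n\in\cN$ and $0\leq j\leq k$. Put
$$
w(a,b)=\Big(\sum_{\substack{d_j\mid a+jb\\0\leq j\leq k}}\lambda_{d_0,\ldots,d_k}\Big)^2,\qquad w_n=w(a(n),b(n)).
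$$

\begin{proposition}\label{sums}
For large $X$ and $0\leq i\leq k$ we have, with implied constants independent of $k$ and $f$,
$$
\sum_{n\in\cN}w_n\ll\frac{\eta X^\gamma I}{WB^k\log R},\qquad\sum_{n\in\cN}w_n\1_{\mathbb P}([(n+i)^c])\gg\frac{\eta X^\gamma(J_i+o(1))}{WB^k\log X}.
$$
\end{proposition}
\begin{proof}
Let $q\leq WR^2$. If $0<\max(|h_1|,|h_2|)\leq X^\delta$, then \eqref{vdc} gives
$$
\sum_{X/3\leq n^c\leq2X}e\Big(\frac{h_1n^c+h_2cn^{c-1}}q\Big)\preccurlyeq X^{(1+\delta)/2}+X^{\gamma-\tau/2}.
$$
By the Erd\H os--Tur\'an--Koksma inequality, the points $(n^c/q,cn^{c-1}/q)$ have discrepancy $O(X^{-\delta})$ modulo $1$. So, after expanding $w_n$, we may treat $a(n),b(n)$ as independent uniform residues, independent also of the two fractional parts. The total error is $\preccurlyeq X^{\gamma-\delta}$. The conditions on the fractional parts have density $16\eta/5$. Those modulo $W$ have density $\phi(W)/W^2$, and they force $(d_je_j,W)=1$. A prime $p\nmid W$ divides one specified form $a+jb$ with density $1/p$, and two or more specified forms with density $1/p^2$. Lemma \ref{maynard} now gives the first estimate.

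For the second, fix a smooth $0\leq\chi\leq1$ supported on $[1/3,2/3]$ with $\int\chi=1/4$. Suppose that the integers $a,b,n$ satisfy $X/2\leq a<X$ and
$$
\chi\big(cT(n+i-a^\gamma)\big)\,\chi\big((ca^\tau-b)/\eta\big)\neq0 .
$$
Then $cn^{c-1}=ca^\tau+o(1)$ and
$$
n^c=a-ib+ca^\tau(n+i-a^\gamma)-i(ca^\tau-b)+o(1).
$$
Here $ca^\tau(n+i-a^\gamma)\in[1/4,2/3]$ and $i(ca^\tau-b)\in[0,1/40]$. If $a$ is prime and $W\mid b$, it follows that $n\in\cN$, $b(n)=b$ and $[(n+i)^c]=a$. Since $\rho\leq\1_{\mathbb P}$, the second sum is at least
$$
\sum_a\rho(a)\sum_n\chi\big(cT(n+i-a^\gamma)\big)\sum_{W\mid b}\chi\Big(\frac{ca^\tau-b}\eta\Big)w(a-ib,b).
$$

Expand $w$. If $\rho(a)\neq0$, then $a$ has no prime factor up to $R$. Hence we may restrict to $d_i=e_i=1$, with $W$ and the numbers $[d_j,e_j]$ pairwise coprime. The conditions on $b$ then become $b\equiv ra\pmod q$, where $q=W\prod_j[d_j,e_j]\leq X^{\sigma/2}$ and $r$ does not depend on $a$. By Poisson summation, the product of the sums over $n$ and $b$ is
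$$
\frac\eta{cTq}\sum_{h,l\in\Z}\hat\chi\Big(\frac h{cT}\Big)\hat\chi\Big(\frac{\eta l}q\Big)e\Big(-ha^\gamma+\frac{l(ca^\tau-ra)}q\Big).
$$
We may truncate to $|h|\leq TX^\sigma$ and $|l|\leq X^\sigma/c$. By Proposition \ref{minorant} with $\xi=cl/q$, the terms $(h,l)\neq(0,0)$ contribute $\preccurlyeq X^{\gamma-\delta}$ in total. By Lemma \ref{maynard}, the term $(0,0)$ contributes
$$
\frac{\eta\,(J_i+o(1))}{16cTWB^k}\sum_a\rho(a).
$$
This proves the second estimate.
\end{proof}

By Proposition \ref{sums} and \eqref{ratio}, the $w_n$-weighted average of the number of primes in \eqref{block} is $\gg\sigma\log k$. Since $\sigma$ depends only on $c$, this exceeds $m$ when $k\geq e^{Cm}$ and $C=C(c)$ is large. Letting $X\to\infty$ proves Theorem \ref{main}.\qed

\section{Gowers norms for the Piatetski-Shapiro sequences}

We now start afresh with the notation. Fix $k\geq1$ and $K=[c_1,c_2]\subset(1,\infty)$, and let $A\geq2$ be a constant depending on them. Let $w$ be a large constant, and let $N$ be large in terms of $w$. The letter $\kappa$ denotes a positive constant which may change from line to line. Both $\kappa$ and the implied constants may depend on $k$ and $K$, but not on $w$. A quantity is \emph{negligible} if it is $O(N^{-\kappa})$. Put
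$$
\cL=\log N,\qquad g(t)=\cL\log\log t,\qquad g_j(t)=g(t+j)-g(t),
$$
and let $x(v)=\exp\exp(v/\cL)$ be the inverse of $g$. Then
\begin{equation}\label{loglog}
(n+j)^c=x\big(v+g_j(n)\big),\qquad\text{where }v=\cL\log c+g(n).
\end{equation}
For $t\asymp N$, distinct $i,j\in\{0,\ldots,k\}$ and fixed $e\geq0$, differentiation gives
\begin{equation}\label{deriv}
|g_i^{(e)}(t)-g_j^{(e)}(t)|\asymp N^{-1-e}.
\end{equation}

Let $V$ be any real number such that $X=x(V)$ satisfies $N^{c_1}\ll X\ll N^{c_2}$. All estimates will be uniform in $V$. On $[V-1,V+2]$ we have $x'\geq x$ and $x\asymp x'\asymp x''\asymp X$. For an arithmetic function $f$, put
$$
\tilde f(v)=f([x(V+\{v\})]).
$$
In this section, functions denoted by $F$, $G$ or $D$ are real, $1$-periodic and $O(\cL^{O(1)})$, and integrals are over $[0,1]$. With $\E_n$ denoting the average over $N<n\leq AN$, define
$$
\cT(F_0,\ldots,F_k)=\E_n\int\prod_{j=0}^kF_j(v+g_j(n))\,dv .
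$$
Let $\Lambda_w(a)=\prod_{p\leq w}\frac p{p-1}\1_{p\nmid a}$. Our aim is the following comparison.

\begin{proposition}\label{transfer}
If $c_1\geq7/4$, then $\cT(\tilde\varpi,\ldots,\tilde\varpi)=\cT(\tilde\Lambda_w,\ldots,\tilde\Lambda_w)+O(w^{-\kappa})$.
\end{proposition}

We begin with a majorant, which is available for all $c_1>1$. Put
$$
z=N^{1/(8\log w)},\qquad\nu_0(a)=\prod_{w<p\leq z}\frac p{p-1}\1_{p\nmid a},\qquad\nu=\frac{1+\tilde\nu_0}2 .
$$
By Mertens' theorem,
\begin{equation}\label{major}
\tilde\varpi+\tilde\Lambda_w\ll(\log w)^2\,\nu .
\end{equation}

\begin{lemma}\label{indep}
Let $r$ be fixed and $w$ large in terms of $r$. If $|t_i|\leq N^{-1/3}$ for $1\leq i\leq r$, and $|t_i-t_j|\geq2/X$ for $i\neq j$, then
$$
\int\prod_{i=1}^r\nu(v+t_i)\,dv=1+O_r(1/w).
$$
\end{lemma}
\begin{proof}
It suffices to treat $\tilde\nu_0$. We may ignore the reduction modulo $1$, which affects a negligible set of $v$. Put $y=x(V+v)$ and $a_i=[x(V+v+t_i)]$. The derivative of $x(V+v+t_i)$ with respect to $y$ is $1+O(N^{-1/3})$. So increasing $y$ by an integer $h\leq N^{1/4}$ increases each $a_i$ by exactly $h$, except on a negligible set. Up to a negligible error, the integral is therefore $\int\E_{h\leq N^{1/4}}\prod_i\nu_0(a_i+h)\,dv$.

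The fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, with level $N^{1/8}=z^{\log w}$, evaluates the inner average as $(1+O(1/w))\mathfrak S$, where
$$
\mathfrak S=\prod_{w<p\leq z}\Big(1-\frac{\#\{a_i\bmod p\}}p\Big)\Big(1-\frac1p\Big)^{-r}\geq1-O(1/w).
$$
For a suitable $C=C(r)$ we also have
$$
\mathfrak S\leq(1+O(1/w))\max_{i\neq j}\prod_{\substack{p\mid a_i-a_j\\ p>w}}\Big(1+\frac Cp\Big).
$$
Suppose that $Y=X(t_i-t_j)\geq2$. Then $x(V+v+t_i)-x(V+v+t_j)$ exceeds $1$, and both it and its derivative are $\asymp Y$. So $1\leq a_i-a_j\ll Y$, and each value is taken on a set of measure $O(1/Y)$. Hence $u\mid a_i-a_j$ on a set of measure $O(1/u)$, for every $u\geq1$. Expanding the last product, we see that its integral is $1+O\big(\prod_{p>w}(1+Cp^{-2})-1\big)=1+O(1/w)$. As each such product is at least $1$, the same holds for their maximum.
\end{proof}

For the rest of this section, $c_1\geq7/4$. Say that $F$ is \emph{$\lambda$-regular} if
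$$
\int|F(v+t)-F(v)|\,dv\ll\cL^{O(1)}|t|/\lambda\qquad\text{for all }t.
$$
This property is preserved by translation, averaging, truncation and products of boundedly many factors. The exponents $O(1)$ affect only how large $N$ must be. The functions $\tilde\varpi$, $\tilde\Lambda_w$ and $\nu$ have $O(X)$ jumps, so they are $X^{-1}$-regular.

Let $\mu_\lambda$ be the centred Gaussian measure with standard deviation $\lambda$. Then $F*\mu_\lambda$ is always $\lambda$-regular. Put $\Delta_tF(v)=F(v)F(v+t)$, $\Delta_\bt=\Delta_{t_1}\cdots\Delta_{t_s}$ and
$$
\langle F\rangle_{\lambda_1,\ldots,\lambda_s}=\E_\bt\int\Delta_\bt F=\E_{t_1,\ldots,t_{s-1}}\sum_{\xi\in\Z}e^{-2\pi^2\lambda_s^2\xi^2}\big|(\Delta_{t_1}\cdots\Delta_{t_{s-1}}F)^\wedge(\xi)\big|^2,
$$
where the $t_i$ are independent with laws $\mu_{\lambda_i}$. This quantity is non-negative, symmetric in the $\lambda_i$, and non-increasing in each of them. Also $\langle F\rangle_{\lambda_1,\ldots,\lambda_{s-1}}^2\leq\langle F\rangle_{\lambda_1,\ldots,\lambda_s}$. By the usual Gowers--Cauchy--Schwarz argument, its $2^s$-th root is a translation-invariant seminorm. We write $\lambda^{\times s}$ for $\lambda$ repeated $s$ times.

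If $t_1,\ldots,t_s$ are independent, $|B_i|\leq1$ and $B_i$ does not depend on $t_i$, then $s$ applications of Cauchy's inequality give, for real $\Phi$,
\begin{equation}\label{box}
\Big|\E_\bt\,\Phi(\bt)\prod_{i=1}^sB_i(\bt)\Big|^{2^s}\leq\E_{\bt,\bt'}\prod_{\omega\in\{0,1\}^s}\Phi(\bt^\omega).
\end{equation}
Here $\bt'$ is an independent copy of $\bt$, and the $i$-th entry of $\bt^\omega$ is $t_i$ or $t_i'$ according as $\omega_i=0$ or $1$. Finally, for bounded quantities we write $U\lesssim U'$ if $|U|\ll|U'|^\kappa+N^{-\kappa}$. This relation is transitive, and by Jensen's inequality it may be averaged when $U'\geq0$.

Put $d=[2c_2]+1$, $\epsilon=1/(2000d)$ and $\lambda_*=N^{-41/40}$. Given $N^{-1-c_2}\leq\lambda\leq\lambda_*$, define $\theta$ and $M$ by
$$
\lambda=N^{-1-(d+1/2)\theta},\qquad M=[N^{1-\theta}].
$$
Then $32\epsilon\leq\theta\leq1/2$.

\begin{lemma}\label{pet}
Let $1\leq l\leq2k$. For $0\leq j\leq l$, let $P_j(m)=\sum_{e=0}^d\beta_{j,e}m^e$ be real polynomials with $\beta_{j,e}\ll N^{-1-e}$, and with $|\beta_{i,d}-\beta_{j,d}|\geq N^{-1-d-\theta/8}$ for $i\neq j$. Put
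$$
\cE=\E_{m\leq M}\int\prod_{j=0}^lF_j(v+P_j(m))\,dv .
$$
{\rm(i)} If all $F_j$ are $\lambda$-regular and $|F_j|\leq1$, then $\cE\lesssim\langle F_0\rangle_{(\lambda N^{2\epsilon})^{\times s}}$ for some $s=s(l,d)$.

\noindent{\rm(ii)} If $\lambda=1/X$, $|F_j|\leq2\nu$ for all $j$, and $F_0=\nu-1$, then $\cE\ll w^{-\kappa}$.
\end{lemma}
\begin{proof}
Put $M'=[MN^{-\theta/(8d)}]$. Let $h_1,h_2,\ldots$ be independent, each being the difference of two independent uniform integers in $[1,M']$. A \emph{node} of level $r$ is a map $\alpha$ from the subsets of $\{1,\ldots,r\}$ to $\{0,\ldots,l\}$. With $\partial_hP(m)=P(m+h)-P(m)$, put
$$
P_\alpha=\sum_S\Big(\prod_{i\in S}\partial_{h_i}\Big)P_{\alpha(S)},\qquad o(\alpha,\beta)=\min\{|S|:\alpha(S)\neq\beta(S)\},
$$
where $o(\alpha,\alpha)=\infty$. Note that $P_\alpha(m)\ll1/N$ for $m\leq M$, and that $o(\alpha,\beta)\geq\min\{o(\alpha,\pi),o(\pi,\beta)\}$ for any node $\pi$. Let $(\alpha,\beta)$ be the node of level $r+1$ which sends $S$ to $\alpha(S)$ and $S\cup\{r+1\}$ to $\beta(S)$. Then $P_{(\alpha,\beta)}=P_\alpha+\partial_{h_{r+1}}P_\beta$ and
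\begin{equation}\label{order}
o\big((\alpha,\beta),(\alpha',\beta')\big)=\min\{o(\alpha,\alpha'),\ 1+o(\beta,\beta')\}.
\end{equation}

\emph{Step 1: separation.} Suppose that $e=o(\alpha,\beta)\leq d$. Then $P_\alpha-P_\beta$ has degree at most $d-e$ in $m$. Choose $S$ with $|S|=e$ and $\alpha(S)\neq\beta(S)$. The monomial $m^{d-e}\prod_{i\in S}h_i$ arises only from the term $S$. So, as a polynomial in $m/M$ and the $h_i/M'$, the difference has a coefficient of size
$$
\gg N^{-1-d-\theta/8}(M')^d\gg\lambda N^{\theta/4}.
$$
A polynomial of bounded degree in these variables, having a coefficient of size $Y$, is less than $\eta Y$ in absolute value with probability $O(\eta^\kappa+1/M')$. This follows from the one-variable case by induction. Hence, outside an event of negligible probability,
\begin{equation}\label{sep}
|P_\alpha(m)-P_\beta(m)|\geq\lambda N^{\theta/8}.
\end{equation}
If $e=d-1$, the difference is linear in $m$, with slope $b\ll N^{-1-d}M^{d-1}$. The same argument applies to $bM$, so outside an event of negligible probability,
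\begin{equation}\label{slope}
\lambda N^{\theta/8}/M\leq|b|\ll\lambda N^{-1/4}.
\end{equation}

\emph{Step 2: differencing.} A \emph{system} is a set of nodes of the same level, with $o(\alpha,\beta)\leq d$ for $\alpha\neq\beta$. Each node $\alpha$ carries a function $F_\alpha$. An \emph{active} node carries one of $F_0,\ldots,F_l$. A \emph{passive} node carries $\nu^*$, where $\nu^*=1$ in case (i) and $\nu^*=2\nu$ in case (ii). One active node $\alpha_0$, carrying $F_0$, is distinguished. The \emph{value} of the system is $\E_{\bf h}\E_m\int\prod_\alpha F_\alpha(v+P_\alpha(m))\,dv$. Thus $\cE$ is the value of a system of level $0$ with no passive nodes.

Choose an active node $\pi$, the \emph{pivot}, with $o(\pi,\alpha_0)<d$. Translate $v$ by $-P_\pi(m)$. The value is then at most $\E_{\bf h}\int\Omega(v)|\E_m\Psi(v,m)|\,dv$ in modulus, where
$$
\Omega=\prod_{o(\alpha,\pi)\geq d}\nu^*(v+P_\alpha-P_\pi),\qquad\Psi=\prod_{o(\alpha,\pi)<d}F_\alpha(v+P_\alpha(m)-P_\pi(m)).
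$$
Indeed $\Omega$ does not depend on $m$. We have $\E_{\bf h}\int\Omega\ll1$, by \eqref{sep} and Lemma \ref{indep} in case (ii). Shift $m$ by a uniform integer in $[1,M']$ and apply Cauchy's inequality. Up to a negligible error, the square of the value is
$$
\ll\Big|\E_{{\bf h},h_{r+1}}\E_m\int\Omega(v)\Psi(v,m)\Psi(v,m+h_{r+1})\,dv\Big|.
$$
After translating $v$ by $P_\pi(m+h_{r+1})$, this average is the value of a new system. Each $\alpha$ with $o(\alpha,\pi)<d$ has two children $(\alpha,\pi)$ and $(\alpha,\alpha)$, which inherit its status and its function. Every other $\alpha$ has a single passive child $(\alpha,\pi)$. By \eqref{order}, distinct children again have $o\leq d$. We distinguish $(\alpha_0,\pi)$.

\emph{Step 3: termination.} We always choose a pivot which minimizes $o(\pi,\alpha_0)$ among the active nodes, and we continue while this minimum $e_0$ is less than $d$. The \emph{type} of a system relative to a node $\pi$ is $(n_0,\ldots,n_{d-1})$, where $n_e$ is the number of classes into which the equivalence relation $o>e$ divides the active nodes with $o(\alpha,\pi)=e$.

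By \eqref{order}, the type of the new system relative to $(\pi,\pi)$ equals that of the old system relative to its pivot $\pi$. Let $e_1$ be the last index with $n_{e_1}\neq0$. Every new active node $\beta$ satisfies $e_0\leq o(\beta,(\pi,\pi))\leq e_1$. Take the next pivot $\pi'$ among those attaining $e_1$. If $e_1>e_0$, then $o(\pi',(\alpha_0,\pi))=e_0$ is minimal. If $e_1=e_0$, all active nodes are eligible, so we can make it minimal. Relative to $\pi'$, the entries $n_e$ with $e<e_1$ are unchanged and $n_{e_1}$ drops by one. So the type decreases lexicographically, and the process stops. It depends only on $l$ and $d$.

\emph{Step 4: conclusion.} By \eqref{order} and induction, every active node with $o(\alpha,\alpha_0)\geq d$ carries $F_0$. In case (ii), therefore, every node of the final system carries $\nu-1$ or $2\nu$, and at least one carries $\nu-1$. On expanding the product, \eqref{sep} and Lemma \ref{indep} show that its value is $O(1/w)$. This proves (ii).

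In case (i) we stop as soon as $e_0\geq d-1$. All earlier pivots had $o(\pi,\alpha_0)\leq d-2$. So by \eqref{order}, every active $\alpha\neq\alpha_0$ now has $o(\alpha,\alpha_0)=d-1$. Let $s\geq1$ be the number of these nodes. For fixed ${\bf h}$ the value has the form
$$
\E_{m\leq M}\int F_0(v)\prod_{i=1}^sF_{j_i}(v+b_im+b_i')\,dv,
$$
and we may assume that each $b_i$ satisfies \eqref{slope}. By regularity and the upper bound in \eqref{slope}, we may let $m$ be a real variable, uniform on $[0,M]$. Let $t_1,\ldots,t_s$ have law $\mu_{\lambda N^{2\epsilon}}$. Replace $v$ by $v+\sum t_i$ and $m$ by $m-\sum t_i/b_i$. The error is negligible, by the lower bound in \eqref{slope} and $2\epsilon\leq\theta/16$. The $i$-th factor no longer depends on $t_i$, so \eqref{box} and monotonicity give (i).
\end{proof}

Lemma \ref{pet}(i) reaches only a little beyond the scale $\lambda$. We now pass to the scale $\lambda_*$ by the smoothing method of \cite{FK}. Define
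$$
G_i(v)=\E_n\prod_{j\neq i}F_j\big(v+g_j(n)-g_i(n)\big).
$$
Then $\int FG_i$ is the value of $\cT$ when $F_i$ is replaced by $F$.

\begin{lemma}\label{smoothing}
There is $s=s(k,K)$ such that, if all $F_j$ are $X^{-1}$-regular and $|F_j|\leq1$, then $\cT(F_0,\ldots,F_k)\lesssim\langle F_i\rangle_{\lambda_*^{\times s}}$ for every $i$.
\end{lemma}
\begin{proof}
Suppose first that all $F_j$ are $\lambda$-regular. Replace $n$ by $n+m$ and average over $m\leq M$. By \eqref{deriv}, $g_j(n+m)$ differs from its Taylor polynomial of degree $d$ in $m$ by $O(\lambda N^{-\theta/2})$, and these polynomials satisfy the hypotheses of Lemma \ref{pet}. Hence, for every $i$,
\begin{equation}\label{onestep}
\cT(F_0,\ldots,F_k)\lesssim\langle F_i\rangle_{(\lambda N^{2\epsilon})^{\times s}}.
\end{equation}
In particular the lemma holds with $1/X$ in place of $\lambda_*$. Assume that it holds with some $\lambda\in[1/X,\lambda_*]$. We shall deduce it with $\lambda'=\lambda N^\epsilon$ and a larger $s$. Boundedly many such steps, together with monotonicity, complete the proof.

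For non-empty $J\subset\{0,\ldots,k\}$, a \emph{$J$-tuple} is a tuple as in the lemma in which $F_j$ is $\lambda$-regular for each $j\notin J$. We show by induction on $|J|$ that, for some bounded $s$,
\begin{equation}\label{claim}
\cT(F_0,\ldots,F_k)\lesssim\langle F_i\rangle_{(\lambda')^{\times s}}\qquad\text{for all $J$-tuples and all }i\in J.
\end{equation}
If $J=\{i\}$, then $G_i$ is $\lambda$-regular. So we may replace $F_i$ by $F_i*\mu_{\lambda N^{-\epsilon}}$ with a negligible error. Now apply \eqref{onestep} with $\lambda N^{-\epsilon}$, and note that convolution does not increase the seminorm.

Let $|J|\geq2$. Suppose that, for some $a\geq1$ and $b\geq0$,
\begin{equation}\label{mixed}
\cT(F_0,\ldots,F_k)\lesssim\langle F_i\rangle_{\lambda^{\times a},(\lambda')^{\times b}}\qquad\text{for all $J$-tuples and all }i\in J.
\end{equation}
This holds with $b=0$ by assumption. It suffices to lower $a$ by one at the cost of increasing $b$. Given $i'\in J$, choose another $i\in J$. Applying \eqref{mixed} with $G_i$ in place of $F_i$, we get
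$$
\cT(F_0,\ldots,F_k)^2\leq\int G_i^2\lesssim\E_\bt\int\Delta_\bt G_i\cdot\psi_\bt,\qquad\psi_\bt=(\Delta_\bt G_i)*\mu_\lambda .
$$
Here $\bt$ has $a-1$ entries of law $\mu_\lambda$ and $b$ entries of law $\mu_{\lambda'}$. Write $\Sigma\bt$ for the sum of its entries. In $\Delta_\bt G_i(v)$, expand only the factor $G_i(v+\Sigma\bt)$ as an average over $n$. Each of the other factors omits some entry of $\bt$. By \eqref{box} for fixed $(v,n)$, and H\"older's inequality,
$$
\E_\bt\int\Delta_\bt G_i\cdot\psi_\bt\lesssim\E_{\bt,\bt'}|\cT(F_0^{\bt,\bt'},\ldots,F_k^{\bt,\bt'})|,
$$
where $F_i^{\bt,\bt'}=\prod_\omega\psi_{\bt^\omega}$, and $F_j^{\bt,\bt'}(v)=\Delta_{\bt'-\bt}F_j(v+\Sigma\bt)$ for $j\neq i$. (This is the dual--difference interchange of Peluse and Prendiville \cite{PP}.) The function $F_i^{\bt,\bt'}$ is $\lambda$-regular, so we have a $(J\setminus\{i\})$-tuple. By the induction hypothesis \eqref{claim}, the last average is
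$$
\lesssim\E_{\bt,\bt'}\langle\Delta_{\bt'-\bt}F_{i'}\rangle_{(\lambda')^{\times s}}\leq\langle F_{i'}\rangle_{\lambda^{\times(a-1)},(\lambda')^{\times(b+s)}}.
$$
Since $i'\in J$ was arbitrary, this is \eqref{mixed} with $a-1$.
\end{proof}

Next we pass to unbounded functions. With $s$ as in Lemma \ref{smoothing}, a \emph{dual function} is a function
$$
D(v)=\E_\bt\prod_{\omega\in\{0,1\}^s\setminus\{0\}}F(v+\omega\cdot\bt),
$$
where the $t_i$ have law $\mu_{\lambda_*}$, and $F$ is $X^{-1}$-regular with $|F|\leq1$. Then $D$ is $X^{-1}$-regular and $|D|\leq1\leq2\nu$.

\begin{lemma}\label{dense}
Let all $F_j$ be $X^{-1}$-regular with $|F_j|\leq2\nu$. For each $i$ there is a dual function $D$ such that
$$
\cT(F_0,\ldots,F_k)\ll|\cT(F_0,\ldots,F_{i-1},D,F_{i+1},\ldots,F_k)|^\kappa+w^{-\kappa}.
$$
\end{lemma}
\begin{proof}
Take $\lambda=1/X$. Put $G=2^{-k}G_i$, and let $G^\flat$ be its truncation to $[-1,1]$. Let $G^\nu$ be the function $G_i$ formed with every $F_j=\nu$, so that $|G|\leq G^\nu$. By \eqref{deriv}, all but a negligible proportion of the pairs $(n,n')$ satisfy
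$$
\big|(g_j-g_i)^{(e)}(n)-(g_{j'}-g_i)^{(e)}(n')\big|\geq e!\,N^{-1-e-\theta/8}
$$
for all $j,j'\neq i$ and $e\in\{0,d\}$. The case $e=0$ and Lemma \ref{indep} give $\int(G^\nu-1)^2\ll1/w$. Hence
\begin{equation}\label{trunc}
\int G^2\ll1,\qquad\int(G-G^\flat)^2\ll1/w .
\end{equation}
Next expand $\int(\nu-1)G^2$ as an average over $(n,n')$. Replace $(n,n')$ by $(n+m,n'+m)$ with $m\leq M$, and pass to Taylor polynomials as before. The case $e=d$ and Lemma \ref{pet}(ii), with $l=2k$ and $P_0=0$, show that this integral is $O(w^{-\kappa})$. Therefore
$$
\cT(F_0,\ldots,F_k)^2\ll\int\nu G^2=\int G^2+O(w^{-\kappa})=\int GG^\flat+O(w^{-\kappa}).
$$
Thus $F_i$ may be replaced by $G^\flat$, at the cost of a power and an error $O(w^{-\kappa})$. Do the same successively in each of the other positions, and then apply Lemma \ref{smoothing} in position $i$. We obtain
$$
\cT(F_0,\ldots,F_k)\ll\langle G^\flat\rangle_{\lambda_*^{\times s}}^\kappa+w^{-\kappa}.
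$$
If $D$ is the dual function formed from $G^\flat$, then $\langle G^\flat\rangle_{\lambda_*^{\times s}}=\int G^\flat D$. By \eqref{trunc} this is $2^{-k}\int G_iD+O(w^{-1/2})$.
\end{proof}

Recall that $\|f\|_{U^s(y,y+H]}^{2^s}$ is the average of $\prod_{\omega\in\{0,1\}^s}f(a+\omega\cdot{\bf h})$ over those $(a,{\bf h})\in\Z^{s+1}$ for which all arguments lie in $(y,y+H]$. Let $\Lambda$ be the von Mangoldt function.

\begin{lemma}\label{uniform}
With $H=[X^{2/5}]$ and $y=[x(V+v)]$, we have
$$
\int\|\Lambda-\Lambda_w\|_{U^s(y,y+H]}\,dv\ll w^{-\kappa}.
$$
\end{lemma}
\begin{proof}
We use \cite[Theorem 1.3(i)]{MRSTT}. If $Y^{1/3+\varepsilon}\leq H\leq Y^{1-\varepsilon}$ and $Y$ is large in terms of $w'$, it gives $\|\Lambda-\Lambda_{w'}\|_{U^s(y,y+H]}=o_{w'\to\infty}(1)$ for all $y\in[Y,2Y]$ outside a set of measure $O(Y/\log^2Y)$. So we can fix $w'>w$ for which the integral with $\Lambda_{w'}$ in place of $\Lambda_w$ is $O(1/w)$.

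The function $\Lambda_{w'}-\Lambda_w$ is periodic. As $H\to\infty$, its norm tends uniformly in $y$ to the Gowers norm on the corresponding cyclic group. The forms $a+\omega\cdot{\bf h}$ are pairwise independent modulo each prime. By the Chinese remainder theorem, the $2^s$-th power of the limit is therefore
$$
\ll(\log w)^{2^s}\Big|\sum_{\Omega\subset\{0,1\}^s}(-1)^{|\Omega|}\prod_{w<p\leq w'}(1+O(p^{-2}))\Big|\ll\frac{(\log w)^{2^s}}w .
$$
The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
The difference of the two averages is a sum of $k+1$ values of $\cT$. In each of them one entry is $\tilde\varpi-\tilde\Lambda_w$, and the others are $\tilde\varpi$ or $\tilde\Lambda_w$. By \eqref{major}, normalizing the entries to be at most $2\nu$ costs only a power of $\log w$. Use Lemma \ref{dense} to replace the other $k$ entries, one at a time, by dual functions. Translates of dual functions are dual functions, and proper prime powers make a negligible contribution. So it suffices to show that
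$$
\int\tilde f\,D_1\cdots D_k\ll w^{-\kappa},\qquad f=\Lambda-\Lambda_w,
$$
for any dual functions $D_j$. We argue as in \cite[Lemma 6.3]{GT}.

Let $H$ and $y$ be as in Lemma \ref{uniform}, and put $\beta=1/x'(V+v)$. For an integer $1\leq a\leq H$, the substitution $v\mapsto v+a\beta$ has Jacobian $1+O(H/X)$, and
$$
x(V+v+a\beta)=x(V+v)+a+O(X^{-1/5}).
$$
So up to a negligible error our integral equals
$$
\int\E_{a\leq H}f(y+a)\prod_jD_j(v+a\beta)\,dv .
$$
In the definition of each $D_j$, translate the Gaussian vector by the same vector $\beta{\bf h}$, where ${\bf h}\in\{1,\ldots,H\}^s$. The error is negligible, since $\beta H/\lambda_*\ll N^{-1/40}$. Now average over ${\bf h}$. For fixed $v$ and fixed Gaussian vectors, we are left with
$$
\E_{a,{\bf h}}\,f(y+a)\prod_{\omega\neq0}B_\omega(a+\omega\cdot{\bf h}),\qquad|B_\omega|\leq1 .
$$
This is $\ll\|f\|_{U^s(y,y+H]}$ by the Gowers--Cauchy--Schwarz inequality, and Lemma \ref{uniform} completes the proof.
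\end{proof}

\section{The Proof of Theorem \ref{metric}}

For small $c$ we use the following form of the Green--Tao theorem. Its notation is local to the lemma.

\begin{lemma}\label{greentao}
For $k\geq1$ and $\varepsilon>0$ there is $\kappa_1>0$ such that the following holds for large $X$ and $X^\varepsilon\leq D\leq X^{1-\varepsilon}$. There are at least $\kappa_1XD/(\log X)^{k+1}$ pairs of integers $X<a\leq2X$ and $\kappa_1D\leq b\leq D$ for which $a,a+b,\ldots,a+kb$ are prime.
\end{lemma}
\begin{proof}
An upper bound sieve in the two variables $a,b$ shows that the number of such progressions with $1\leq b\leq D'$ is $\ll XD'/(\log X)^{k+1}$ for $D'\geq X^{\varepsilon/2}$. So it suffices to prove the lemma with the condition $1\leq b\leq D$.

Suppose instead that, along a sequence of $(X,D)$, the number of pairs is $\eta XD/(\log X)^{k+1}$ with $\eta\to0$. Let $W=\prod_{p\leq w}p$, where $w\to\infty$ sufficiently slowly; in particular $\eta W^2\to0$. Put $Y=[D/W]$, choose a prime $2Y<P\leq4Y$, and let $R$ be a small fixed power of $P$. Divide the integers $n$ with $X<Wn+1\leq2X$ into blocks $(y,y+Y]$, discarding an incomplete block. By the Siegel--Walfisz and Brun--Titchmarsh theorems, $\gg X/D$ blocks contain $\gg D/(\phi(W)\log X)$ values of $n$ with $Wn+1$ prime. For such a block, identify $\Z/P\Z$ with $\{1,\ldots,P\}$ and put
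$$
\nu_y(n)=\frac{\phi(W)}{W\log R}\Big(\sum_{\substack{u\mid W(y+n)+1\\ u\leq R}}\mu(u)\log\frac Ru\Big)^2 .
$$
Let $f(n)=\frac{\phi(W)}W\log R$ if $n\leq Y$ and $W(y+n)+1$ is prime, and $f(n)=0$ otherwise. Then $0\leq f\leq\nu_y$ and $\E f\gg1$.

Let $\psi_1,\ldots,\psi_r$ be fixed, pairwise non-proportional integral linear forms. Read the formula for $\nu_y$ on all of $\Z$ for a moment. By \cite[Proposition 9.5]{GT}, the average of $\prod_i\nu_y(\psi_i+b_i)$ over any box with sides at least $R^{10r}$ is $1+o(1)$, uniformly in the integers $b_i$ and $y$. As in \cite[Proposition 9.8]{GT}, the same estimate follows on $\Z/P\Z$. Indeed, cut the domain into boxes of side about $P/Q$, where $Q\to\infty$ slowly. On all but a proportion $O(1/Q)$ of them, each form reduced modulo $P$ is affine. On the rest it agrees at every point with one of two affine forms, so the average there is $O(1)$.

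Thus $\nu_y$ satisfies the linear forms condition of \cite{CFZ}. The relative Szemer\'edi theorem \cite[Theorem 2.4]{CFZ} gives $\E_{a,b}\prod_{j=0}^kf(a+jb)\gg1$; for $k=1$ this is trivial. Since $P>2Y$, these are progressions of integers, and the constant ones contribute $o(1)$. Summing over the blocks, we find $\gg XD/(W^2(\log X)^{k+1})$ pairs. This contradicts $\eta W^2\to0$.
\end{proof}

We return to the notation of Section 4, and put
$$
\Pi_N(c)=\E_n\prod_{j=0}^k\varpi([(n+j)^c]).
$$

\begin{proposition}\label{moments}
Suppose that $c_2<2$ or $c_1\geq7/4$, and that $A$ is large in terms of $k$ and $K$. For every interval $I\subset K$ and all $N$ large in terms of $I$,
$$
\int_I\Pi_N(c)\,dc\gg|I|,\qquad\int_I\Pi_N(c)^2\,dc\ll|I|,
$$
with implied constants independent of $I$.
\end{proposition}
\begin{proof}
Make the substitution \eqref{loglog}, for which $dc/c=dv/\cL$. Since $g(n)=g(N)+O(1)$, the range of $v$ is an interval of length $\asymp\cL|I|$ whose endpoints move by $O(1)$ as $n$ varies. We cut it into unit intervals $[V,V+1]$. On each of them the average over $n$ and $v$ is $\cT(\tilde\varpi,\ldots,\tilde\varpi)$, up to a negligible error.

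\emph{The first moment for $c_2<2$.} Take a pair $(a,b)$ from Lemma \ref{greentao} with $D=X/(2N)$, and let $y=x(v)\in[a+1/4,a+3/4]$. These $v$ form a subset of $[V,V+1]$ of measure $\gg1/X$. We have
$$
x(v+g_j(n))=y^{\log(n+j)/\log n}=y+j\,\frac{y\log y}{n\log n}+O(X/N^2),
$$
and $X/N^2=o(1)$. As $n$ runs from $N$ to $AN$, the fraction decreases from more than $2D$ to less than $\kappa_1D/2$, in steps of size $O(X/N^2)$. So it lies within $1/(8k)$ of $b$ for $\gg N^2/X$ values of $n$. For these $n$ we have $[x(v+g_j(n))]=a+jb$ for all $j$. Summing over $(a,b)$, we see that the average over $n$ and $v\in[V,V+1]$ is
$$
\gg\frac1N\cdot XD\cdot\frac1X\cdot\frac{N^2}X\gg1 .
$$

\emph{The first moment for $c_1\geq7/4$.} Apply Proposition \ref{transfer} on each unit interval which lies in the range of $v$ for every $n$. As $\Lambda_w$ is bounded for fixed $w$, we obtain
\begin{equation}\label{model}
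\int_I\Pi_N(c)\frac{dc}c\geq\int_I\E_n\prod_{j=0}^k\Lambda_w([(n+j)^c])\frac{dc}c-O(w^{-\kappa}|I|)-o(1).
\end{equation}
Fix a non-integral $c\in I$ and let $r=[c]$. Then $(n+j)^c=\sum_{i=0}^rz_ij^i+o(1)$, where $z_i=\binom cin^{c-i}$. Every non-trivial linear combination of the $z_i$ is uniformly distributed modulo $1$, by \cite[Chapter 1, Theorem 3.5]{KN}. So $(z_0,\ldots,z_r)$ is equidistributed modulo $W=\prod_{p\leq w}p$. With $W_0=\prod_{p\leq k+1}p$, keep only those $n$ for which
$$
\tfrac14\leq\{z_0\}\leq\tfrac12,\qquad z_i\in W_0\Z+[0,(4rk^r)^{-1}]\quad(1\leq i\leq r).
$$
They have density $\gg1$. For such $n$ the integers $[(n+j)^c]=\sum_i[z_i]j^i$ are all congruent modulo $W_0$. Also $[z_0]$ is uniform modulo $W$, independently of the other $[z_i]$. Averaging the product in \eqref{model} over $[z_0]$ therefore gives at least
$$
\prod_{k+1<p\leq w}\Big(1-\frac{k+1}p\Big)\Big(1-\frac1p\Big)^{-k-1}\gg1 .
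$$
By Fatou's lemma, the integral on the right of \eqref{model} is $\gg|I|$ for large $N$, with a constant independent of $w$ and $I$. It remains to take $w$ large.

\emph{The second moment.} Split the range of $n$ into blocks of length about $\sqrt N$. Cauchy's inequality gives
$$
\Pi_N(c)^2\ll N^{-3/2}\sum_{|n-n'|\leq\sqrt N}\ \prod_{j=0}^k\varpi([(n+j)^c])\,\varpi([(n'+j)^c]).
$$
The pairs with $|n-n'|\leq k$ contribute a negligible amount. For the others, the $2k+2$ shifts $g(n+j)-g(n)$ and $g(n'+j)-g(n)$ are $O(N^{-1/2})$ and are $\gg1/N$ apart. By \eqref{major} and Lemma \ref{indep} with a fixed $w$, the integral of the product over each unit interval of $v$ is $O(1)$. So its integral over $c\in I$ is $O(|I|)$, as required.
\end{proof}

We can now finish the proof. Choose $\kappa_2>0$, independent of $I$, such that $\int_I\Pi_N\geq2\kappa_2|I|$ for large $N$. Let $E_N=\{c\in K:\Pi_N(c)\geq\kappa_2\}$. Then
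$$
\kappa_2|I|\leq\int_{E_N\cap I}\Pi_N(c)\,dc\ll\big(|E_N\cap I|\cdot|I|\big)^{1/2}.
$$
So $|E_N\cap I|\geq\kappa_3|I|$ for large $N$, with $\kappa_3>0$ independent of $I$. The set $E=\limsup_NE_N$ therefore satisfies $|E\cap I|\geq\kappa_3|I|$ for every interval $I\subset K$. By the Lebesgue density theorem, $K\setminus E$ is null.

If $c\in E$, then for infinitely many $N$ there are $\gg N/(\log N)^{k+1}$ integers $n\leq AN$ for which \eqref{block} consists of primes. Countably many intervals $K$ allowed by Proposition \ref{moments} cover $(1,\infty)$. Taking the union of the exceptional sets over these $K$ and over all $k$ proves Theorem \ref{metric}.\qed

\begin{Rem}
The conjecture of Li and Pan for \emph{every} non-integral $c>1$ remains open. Our proof depends on averaging over $c$, and it does not decide whether $[n^c]$ and $[(n+1)^c]$ are simultaneously prime infinitely often for any prescribed exponent. Theorem \ref{main} also leaves open the short range $13/11\leq c<243/205$, in which $\N^c$ is known to contain infinitely many primes.
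\end{Rem}

\end{document}
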